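\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}^{(\alpha/2)}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\tod}{\stackrel{\di}{\to}}
\newcommand{\toP}{\stackrel{\P}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Local Asymptotic Mixed Normality for an Ornstein--Uhlenbeck Process with Heavy Tails}
\author{Claude}
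\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gushchin, Pavlyukevich and Ritsch proved local asymptotic mixed normality for the drift of a continuously observed
Ornstein--Uhlenbeck process whose L\'evy noise has regularly varying tails of index $-\alpha$, $\alpha\in(0,2)$.
We give a short proof of their theorem under the same assumptions. Its main step is a first moment bound, obtained by
fixing the sizes of the large jumps and averaging over their times. The argument also shows that the studentized
maximum likelihood estimator is asymptotically normal for every L\'evy noise with a Gaussian part and infinite variance.
\end{abstract}

\section{Introduction, motivation, previous results}

This note concerns the unknown rate of mean reversion $\theta>0$ in the equation
\[
\di X_t=-\theta X_t\,\di t+\di Z_t,
\]
where $Z$ is a real L\'evy process with a Brownian part and heavy-tailed jumps. The law of $Z$ is known, the data are
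the whole path of $X$ on $[0,T]$, and $T\to\infty$. The log-likelihood is a quadratic polynomial in $\theta$, and the
main task is to find the asymptotics of the integral $\int_0^T X_s^2\,\di s$ in its leading coefficient.

For Brownian noise the theory is classical, see \cite{Hoepfner}. For square integrable L\'evy noise, \cite{Mai} showed
that the maximum likelihood estimator is asymptotically normal and efficient.

In the infinite variance case, least squares estimators were studied by \cite{HuLong} for stable noise and by
\cite{Fasen} for multivariate regularly varying noise. Likelihood inference for stable noise and discrete observations
on a fixed interval is the subject of the recent work by \cite{KM}.

The local asymptotic mixed normality (LAMN) of the present model is due to \citet*{GPR}, and we know of no other proof
of it. They separate the jumps larger than $T^\rho$, $\frac1{2\alpha}<\rho<\frac1\alpha$, and apply It\^o's formula to
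the square of the process driven by these jumps. The hard part is to show that the resulting stochastic integral is
negligible. For this they use a uniform tail bound for products of two jumps, the Beta laws of Poisson spacings, and a
weighted union bound, which is then summed over the number of jumps.

\medskip

Our proof needs none of these tools, and neither estimates of truncated moments nor ergodicity. We cut the jumps at the
fixed level $1$. The jumps above this level contribute to $X$ a sum of exponential pulses. Given their heights, the
pulses start at independent uniform times, so the mean overlap of any two of them is of order $1/T$, whatever the law
of the heights. Expanding the square then shows that $2\theta\int_0^TX_s^2\,\di s$ is equivalent in probability to the
sum of the squared jumps, as soon as $Z$ has infinite variance. Regular variation serves only to find the limit law of
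this compound Poisson sum.

Several ideas are borrowed. From \cite{GPR} we keep the plan of comparing the information with the squared large jumps,
the use of the Laplace transform for their sum, and the conditioning on the jumps that produces the Gaussian factor.
That squares dominate cross products in heavy-tailed moving averages goes back to \cite{DR85,DR86}. Fixing the values
and averaging over their positions is a continuous time version of the permutation argument for serial correlations,
see \cite{WW} and \cite{DufourRoy}. For autoregressions with symmetric noise, bounds on the estimation error that do
not require regular variation were obtained by \cite{YM}.

\section{Setting and the main result}

On a stochastic basis $(\Omega,\rF,(\rF_t)_{t\geq0},\P)$, let
\[
Z_t=\sigma W_t+bt+\int_0^t\!\int_{|z|\leq1}z\,\tilde N(\di z,\di s)+\int_0^t\!\int_{|z|>1}z\,N(\di z,\di s)
\]
be an $(\rF_t)$-L\'evy process. Here $W$ is a standard Brownian motion, $N$ is an independent Poisson random measure
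with intensity $\nu(\di z)\,\di s$, $\nu$ is a L\'evy measure, and $\tilde N$ is the compensated version of $N$.
We write $H(r)=\nu(\{|z|>r\})$, $r>0$. The observed process is
\begin{equation}\label{e:X}
X_t=X_0\ex^{-\theta t}+\int_0^t\ex^{-\theta(t-s)}\,\di Z_s,\quad t\geq0,
\end{equation}
where $X_0$ is $\rF_0$-measurable and has an arbitrary law, the same for all $\theta$. Let $(\rG_t)_{t\geq 0}$ be the
right-continuous canonical filtration of the Skorokhod space, and let $\P^\theta_T$ be the law of $X$ restricted to
$\rG_T$. Statements ``under $\P_T^{\theta_0}$'' refer to the process \eqref{e:X} with $\theta=\theta_0$. For a given
$\theta_0$, the path of $X$ determines $Z$ and hence $W$.

We work with the two assumptions of \cite{GPR}. The first one provides a likelihood.

\smallskip
\noindent\textbf{A}$_\sigma$: $\sigma>0$.

\begin{prp}[Girsanov's formula; {\citealp[Theorem III.5.34]{JS}}]\label{p:L}
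Assume \emph{\textbf{A}}$_\sigma$. For $T>0$ and $\theta,\theta_0\in\bR$, the measures $\P_T^\theta$ and
$\P_T^{\theta_0}$ are equivalent. Under $\P_T^{\theta_0}$, the density
$L_T(\theta_0,\theta)=\di\P_T^\theta/\di\P_T^{\theta_0}$ satisfies
\begin{equation}\label{e:L}
\ln L_T(\theta_0,\theta)=-\frac{\theta-\theta_0}{\sigma}\int_0^TX_s\,\di W_s
-\frac{(\theta-\theta_0)^2}{2\sigma^2}\int_0^TX_s^2\,\di s.
\end{equation}
\end{prp}

The second assumption describes the tails.

\smallskip
\noindent\textbf{A}$_\nu$: $H$ is positive, and there is $\alpha\in(0,2)$ such that
$H(xr)/H(r)\to x^{-\alpha}$ as $r\to\infty$, for all $x>0$.
\smallskip

\noindent
As the local scale we take any positive function $\phi_T$ with
\begin{equation}\label{e:phi}
T\,H(1/\phi_T)\to1,\quad T\to\infty.
\end{equation}
Since $H$ is positive and non-increasing, this forces $\phi_T\to0$.

\begin{rem}
The scale of \cite{GPR} solves $\tilde H(1/\phi_T)=1/T$, where $\tilde H(r)=\alpha\int_r^\infty H(z)z^{-1}\,\di z$.
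It satisfies \eqref{e:phi}, because $\tilde H(r)\sim H(r)$ by Karamata's theorem.
\end{rem}

We shall prove the following theorem. It comprises Theorems 2.4 and 2.5 and Corollary 2.6 of \cite{GPR}, in the
numbering of the preprint.

\begin{thm}\label{t:main}
Assume \emph{\textbf{A}}$_\sigma$ and \emph{\textbf{A}}$_\nu$. Then the experiments $\{\P_T^\theta\}_{\theta>0}$ are
LAMN at every $\theta_0>0$. More precisely, under $\P_T^{\theta_0}$ we have for all $u\in\bR$
\begin{equation}\label{e:quad}
\begin{gathered}
\ln L_T(\theta_0,\theta_0+\phi_Tu)=u\Delta_T-\frac{u^2}2I_T,\\
\Delta_T=-\frac{\phi_T}\sigma\int_0^TX_s\,\di W_s,\qquad I_T=\frac{\phi_T^2}{\sigma^2}\int_0^TX_s^2\,\di s,
\end{gathered}
\end{equation}
and, as $T\to\infty$,
\begin{equation}\label{e:joint}
(\Delta_T,I_T)\tod\big(\cN\sqrt I,\,I\big),\qquad I=\frac{\cS}{2\sigma^2\theta_0}.
\end{equation}
Here $\cN$ and $\cS$ are independent, $\cN$ is standard Gaussian, and $\cS$ is the strictly positive
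$\alpha/2$-stable random variable with
\begin{equation}\label{e:LT}
\E\ex^{-\lambda\cS}=\exp\big(-\Gamma(1-\tfrac\alpha2)\lambda^{\alpha/2}\big),\quad\lambda\geq0.
\end{equation}
In particular, $\ln L_T(\theta_0,\theta_0+\phi_Tu)\tod u\,\cN\sqrt I-u^2I/2$.
\end{thm}

The theorem will follow from a comparison of $X$ with the sum of the squared large jumps,
\[
Q_T=\int_0^T\!\int_{|z|>1}z^2\,N(\di z,\di s).
\]
This comparison requires only that the variance be infinite.

\smallskip
\noindent\textbf{A}$_\infty$: $\int_{|z|>1}z^2\,\nu(\di z)=\infty$.
\smallskip

\noindent
Note that \textbf{A}$_\nu$ implies \textbf{A}$_\infty$: the integral is at least $r^2H(r)$ for every $r\geq1$, and
$r^2H(r)\to\infty$.

\begin{thm}\label{t:key}
Assume \emph{\textbf{A}}$_\infty$, and let $X$ be given by \eqref{e:X} with $\theta>0$. For every $T$ there is a
standard Gaussian random variable $\cN_T$, independent of $Q_T$, such that as $T\to\infty$
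\begin{equation}\label{e:key}
\frac{2\theta}{Q_T}\int_0^TX_s^2\,\di s\toP1,\qquad
\frac{\int_0^TX_s\,\di W_s}{\big(\int_0^TX_s^2\,\di s\big)^{1/2}}-\cN_T\toP0.
\end{equation}
\end{thm}

Here and below, a ratio with zero denominator is read as $0$.

\begin{cor}\label{c:MLE}
Assume \emph{\textbf{A}}$_\sigma$, let $\theta_0>0$, and let $\hat\theta_T$ maximize the likelihood over $\bR$.

\noindent
1. If \emph{\textbf{A}}$_\infty$ holds, then under $\P_T^{\theta_0}$
\[
\frac1\sigma\Big(\int_0^TX_s^2\,\di s\Big)^{1/2}(\hat\theta_T-\theta_0)\tod\cN.
\]
2. If \emph{\textbf{A}}$_\nu$ holds, then under $\P_T^{\theta_0}$
\[
\frac{\hat\theta_T-\theta_0}{\phi_T}=\frac{\Delta_T}{I_T}\tod\sigma\sqrt{2\theta_0}\,\frac{\cN}{\sqrt{\cS}}.
\]
\end{cor}

\begin{rem}
Part 2 is due to \cite{GPR}. As they observe, $\Delta_T/I_T$ is the central sequence of the model, so $\hat\theta_T$
is asymptotically efficient by the general LAMN theory \citep[Chapter 7]{Hoepfner}. Theorem \ref{t:key} and part 1
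go beyond their setting: the tail $H$ may be irregular, and it may decay arbitrarily slowly.
\end{rem}

Section \ref{s:aux} contains four short lemmas, and Section \ref{s:proofs} puts them together.

\section{Auxiliary results}\label{s:aux}

Fix $\theta>0$, and write $\|\cdot\|_T$ for the norm of $L^2[0,T]$. We split $X=Y+R$, where
\[
Y_t=\int_0^t\!\int_{|z|>1}\ex^{-\theta(t-s)}z\,N(\di z,\di s)
\]
is the contribution of the large jumps. Besides $Q_T$ we use their total size
\[
V_T=\int_0^T\!\int_{|z|>1}|z|\,N(\di z,\di s).
\]
The first lemma is the main step. It holds for every L\'evy measure.

\begin{lem}\label{l:main}
For every $T>0$,
\[
\E\Big[\,\big|2\theta\|Y\|_T^2-Q_T\big|\;\Big|\;Q_T,V_T\Big]\leq\frac{2V_T^2}{\theta T}.
\]
\end{lem}
\begin{proof}
The claim depends only on the law of $N$ on $\{|z|>1\}\times[0,T]$, where the intensity is a finite product measure.
By the standard construction of a Poisson random measure \citep[Chapter 2]{Kingman}, we may assume that the atoms of
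$N$ in this set are $(J_1,U_1),\dots,(J_n,U_n)$, where $n$ is Poisson and $U_1,U_2,\dots$ are independent, uniform on
$[0,T]$, and independent of $(n,J_1,J_2,\dots)$. The times $U_k$ are not ordered.

Put $g_k(t)=\ex^{-\theta(t-U_k)}\bI(U_k\leq t)$. Then $Y=\sum_{k\leq n}J_kg_k$ on $[0,T]$, and so
\begin{equation}\label{e:gram}
2\theta\|Y\|_T^2-Q_T=\sum_{j,k\leq n}J_jJ_kD_{jk},\qquad
D_{jk}=2\theta\int_0^Tg_j(t)g_k(t)\,\di t-\bI(j=k).
\end{equation}
For $j\neq k$, the functions $g_j$ and $g_k$ are non-negative and independent, and $\E g_k(t)\leq1/(\theta T)$. Hence
\[
\E|D_{jk}|=2\theta\int_0^T\E g_j(t)\,\E g_k(t)\,\di t\leq\frac2{\theta T}.
\]
On the diagonal, $\E|D_{kk}|=\E\ex^{-2\theta(T-U_k)}\leq1/(2\theta T)$. The $D_{jk}$ depend only on the times.
Therefore, given $(n,J_1,J_2,\dots)$, the absolute value of the sum in \eqref{e:gram} has mean at most
$\frac{2}{\theta T}\sum_{j,k\leq n}|J_jJ_k|=\frac{2}{\theta T}V_T^2$. Since $Q_T$ and $V_T$ are functions of
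$(n,J_1,J_2,\dots)$, the lemma follows.
\end{proof}

The bound just obtained is small compared with $Q_T$. This is a form of the familiar fact that, for infinite variance,
the squared sample mean is negligible against the sample second moment.

\begin{lem}\label{l:LLN}
Under \emph{\textbf{A}}$_\infty$, we have $Q_T/T\to\infty$ and $V_T^2/(TQ_T)\to0$ a.s.\ as $T\to\infty$.
\end{lem}
\begin{proof}
The process $Q$ is a non-decreasing compound Poisson process with $\E Q_1=\infty$, so the first claim is the strong law
of large numbers. For $K\geq1$ let $n_T(K)=N(\{|z|>K\}\times[0,T])$; then $n_T(K)/T\to H(K)$ a.s. Applying the
Cauchy--Schwarz inequality to the jumps with $|z|>K$, we get $V_T\leq Kn_T(1)+\sqrt{n_T(K)Q_T}$. Thus
\[
\frac{V_T}{\sqrt{TQ_T}}\leq K\,\frac{n_T(1)}T\sqrt{\frac T{Q_T}}+\sqrt{\frac{n_T(K)}T}\to\sqrt{H(K)}\quad\text{a.s.}
\]
It remains to let $K\to\infty$ along the integers.
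\end{proof}

The rest of the noise is square integrable and acts on the usual scale $\sqrt T$.

\begin{lem}\label{l:R}
The families $T^{-1/2}\|R\|_T$ and $T^{-1/2}\int_0^TR_s\,\di W_s$, $T>0$, are bounded in probability.
\end{lem}
\begin{proof}
Let $M_t=\sigma W_t+\int_0^t\int_{|z|\leq1}z\,\tilde N(\di z,\di s)$. This is a square integrable martingale with
$\langle M\rangle_t=ct$, where $c=\sigma^2+\int_{|z|\leq1}z^2\,\nu(\di z)$, and
\[
R_t=X_0\ex^{-\theta t}+\frac b\theta(1-\ex^{-\theta t})+\int_0^t\ex^{-\theta(t-s)}\,\di M_s.
\]
Let $A_m=\{|X_0|\leq m\}\in\rF_0$. The It\^o isometry gives first
$\E[\bI_{A_m}R_t^2]\leq C_m:=2(m+|b|/\theta)^2+c/\theta$, and then
\[
\E\Big[\bI_{A_m}\Big(\int_0^TR_s\,\di W_s\Big)^2\Big]=\E\big[\bI_{A_m}\|R\|_T^2\big]\leq C_mT.
\]
Now apply Chebyshev's inequality and use that $\P(A_m)\to1$ as $m\to\infty$.
\end{proof}

The last lemma is the classical limit theorem for positive heavy-tailed summands. We include its proof for
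completeness.

\begin{lem}\label{l:Q}
Under \emph{\textbf{A}}$_\nu$, we have $\phi_T^2Q_T\tod\cS$ as $T\to\infty$.
\end{lem}
\begin{proof}
For $\lambda>0$, the compound Poisson formula and Fubini's theorem give
\[
-\ln\E\ex^{-\lambda\phi_T^2Q_T}=T\int_{|z|>1}\big(1-\ex^{-\lambda\phi_T^2z^2}\big)\,\nu(\di z)
=\int_0^\infty\lambda\ex^{-\lambda x}h_T(x)\,\di x,
\]
where $h_T(x)=TH\big(1\vee(\sqrt x/\phi_T)\big)$. By \textbf{A}$_\nu$ and \eqref{e:phi}, $h_T(x)\to x^{-\alpha/2}$ for
every $x>0$. Fix $\beta\in(\alpha,2)$. By Potter's bound \citep[Theorem 1.5.6]{BGT}, there is $C\geq1$ such that
$H(r)\leq C(a/r)^\beta H(a)$ whenever $1\leq r\leq a$. We use this with $a=1/\phi_T$ if $x\leq1$, and the monotonicity
of $H$ if $x>1$. For all large $T$ we obtain $h_T(x)\leq2C(1\vee x^{-\beta/2})$, $x>0$. By dominated convergence, the
integral tends to
\[
\int_0^\infty\lambda\ex^{-\lambda x}x^{-\alpha/2}\,\di x=\Gamma(1-\tfrac\alpha2)\lambda^{\alpha/2},
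\]
and the continuity theorem for Laplace transforms applies.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:key}]
Let $\e>0$. By Lemma \ref{l:main} and the conditional Markov inequality,
\[
\P\Big(\Big|\frac{2\theta\|Y\|_T^2}{Q_T}-1\Big|>\e\Big)\leq\P(Q_T=0)+\E\Big[1\wedge\frac{2V_T^2}{\e\theta TQ_T}\Big].
\]
The right-hand side tends to $0$ by Lemma \ref{l:LLN} and bounded convergence. Thus
\begin{equation}\label{e:Y}
2\theta\|Y\|_T^2/Q_T\toP1.
\end{equation}
Since $Q_T/T\to\infty$, it follows that $\|Y\|_T/\sqrt T\to\infty$ in probability. Lemma \ref{l:R} and the triangle
inequality $\big|\|X\|_T-\|Y\|_T\big|\leq\|R\|_T$ now give
\begin{equation}\label{e:XY}
\frac{\|X\|_T}{\|Y\|_T}\toP1,\qquad\frac1{\|Y\|_T}\int_0^TR_s\,\di W_s\toP0.
\end{equation}
Together with \eqref{e:Y}, this proves the first limit in \eqref{e:key}.

The process $Y$ is a function of $N$, which is independent of $W$. So, given $N$, the integral $\int_0^TY_s\,\di W_s$
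is centred Gaussian with variance $\|Y\|_T^2$. Put $\cN_T=\|Y\|_T^{-1}\int_0^TY_s\,\di W_s$ if $\|Y\|_T>0$, and
$\cN_T=W_1$ otherwise. Then $\cN_T$ is standard Gaussian and independent of $N$, hence of $Q_T$. By \eqref{e:XY},
\[
\frac1{\|X\|_T}\int_0^TX_s\,\di W_s-\cN_T
=\Big(\frac{\|Y\|_T}{\|X\|_T}-1\Big)\cN_T+\frac1{\|X\|_T}\int_0^TR_s\,\di W_s\toP0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The identity \eqref{e:quad} is \eqref{e:L} with $\theta=\theta_0+\phi_Tu$. Theorem \ref{t:key} with $\theta=\theta_0$
yields
\[
I_T=\frac{\phi_T^2Q_T}{2\sigma^2\theta_0}\,\big(1+o_\P(1)\big),\qquad
\Delta_T=\big(-\cN_T+o_\P(1)\big)\sqrt{I_T}
\]
on events whose probability tends to $1$. The variable $-\cN_T$ is standard Gaussian and independent of $Q_T$.
Hence, by Lemma \ref{l:Q}, the pair $(-\cN_T,\phi_T^2Q_T)$ converges in law to the independent pair $(\cN,\cS)$.
Slutsky's lemma and the continuous mapping theorem give \eqref{e:joint}. Finally, letting $\lambda\to\infty$ in
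\eqref{e:LT} shows that $I>0$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:MLE}]
Since $\sigma>0$, the path of $X$ has positive quadratic variation, so $\|X\|_T>0$ a.s. Maximizing \eqref{e:L} gives
\[
\hat\theta_T-\theta_0=-\frac{\sigma}{\|X\|_T^2}\int_0^TX_s\,\di W_s.
\]
Part 1 now follows from the second limit in \eqref{e:key}, and part 2 from \eqref{e:joint}.
\end{proof}

\end{document}
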